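# Order Maintenance in Linear Bits and Worst-Case Constant Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Known constant-time order-maintenance structures, from that of Dietz and Sleator to Firsov's recently verified one, store several words per element. We show that a constant number of bits per insertion suffices. Our deterministic structure performs every operation in worst-case constant time. After $t$ insertions it occupies $O(t)$ bits, and its handles are integers of magnitude $O(t)$ that never change. When the user names the elements from a set of size $N$ and may reuse names indefinitely, we obtain $\log_2 N!+O(N)$ bits with the same time bound. The first space bound is optimal up to a constant factor, and the second up to $O(1)$ bits per element.

## 1. Introduction

An order-maintenance structure keeps a list under three operations:

- insert a new element immediately after a given one;
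- delete an element;
- decide which of two elements comes first.

The list starts with a permanent sentinel, which allows insertion at the front. Arguments always refer to live elements. Elements can be identified in two ways.

- **Handles.** An insertion returns an integer chosen by the structure, which identifies the element for its whole life. This is the classical interface.
- **Names.** The user gives each new element a name in $[N]=\{0,\dots,N-1\}$ that no live element has.

We use a word RAM with $w$-bit words, integer arithmetic including multiplication and division, shifts, and Boolean operations. Memory initially has arbitrary contents, and there is no allocation instruction. *Space* is the length in bits of the shortest prefix of memory containing every cell accessed so far. It includes registers, lookup tables and temporary storage. Logarithms are binary.

### Previous results

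Dietz and Sleator [7] achieved deterministic worst-case constant time with $O(n)$ words, that is, $O(n\log n)$ bits, for $n$ elements. Later work [2, 3, 12] simplified the construction or its components, still with several words per element.

Firsov [8] gives a complete worst-case constant-time algorithm and verifies it in Lean. For $t$ operations, his theorem uses words of $128\lfloor\log(t+1)\rfloor+1286$ bits and unit-cost allocation of zero-filled arrays. His memory bound is $40{,}000$ such words per unit of core capacity, in addition to handle maps that grow with $t$.

Nearly optimal space was known with slower operations. Holland [11] stores a list of $n$ names from a universe of size $m$ in $n(\log m+o(\log n))$ bits with high probability, with $O(\log n/\log\log n)$ time per operation. His structure also reports ranks, for which that time is optimal.

### New results

Below, $c_0$ is an absolute constant.

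**Theorem 1 (handles).** There is a deterministic order-maintenance structure in which initialization and every operation take $O(1)$ worst-case time. After $t\ge1$ insertions and any number of deletions, it uses $O(t+w)$ bits, and all handles are nonnegative integers of magnitude $O(t)$. It needs no advance knowledge of $t$, only that $w\ge\log t+c_0$.

**Theorem 2 (names).** Let $N$ and $\lceil\log N\rceil$ be given, and let $\log N+c_0\le w=O(\log N)$. There is a deterministic order-maintenance structure with names in $[N]$ that uses
$$\log N!+O(N)=N\log N+O(N)$$
bits throughout operation sequences of any length. Initialization and every operation take $O(1)$ worst-case time. The same holds with handles in $[N]$, if at most $N$ elements are live at once.

**Theorem 3 (lower bounds).** Consider a deterministic structure with $S$ bits of state, handles in $[U]$, and unrestricted running time.

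1. If it supports $t$ insertions, then $S+\log U\ge t-1$.
2. Let $1\le k\le N$. If it supports every history with at most $kN$ insertions and at most $N$ simultaneously live elements, then $S\ge N\log k-N\log(e^2U/N)$.

To our knowledge, no previous constant-time structure, even amortized or randomized, used $o(t\log t)$ bits for $t$ insertions with handles, or $(1+o(1))N\log N$ bits with names.

Theorem 1 does not contradict the fact that there are $t!$ orders, because the handles given to the user carry information. As usual, the user's copies of handles are not part of the structure. Theorem 3(1) shows that $\Omega(t)$ bits would be necessary even with handles of $t/2$ bits.

With names, the structure must store the entire permutation, so $\log N!$ bits are necessary. Theorem 3(2) with $k=N$ shows that $N\log N-O(N)$ bits are also necessary for long histories with handles of magnitude $O(N)$. More generally, it shows that $t$ in Theorem 1 cannot be replaced by the maximum number of live elements.

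Firsov's specification numbers the elements by insertion time. It is therefore a special case of Theorem 2, with $N$ a bound on the number of insertions. When names are reused, Theorem 2 also removes the dependence of space and word size on the length of the history. Neither theorem assumes unit-cost allocation. Unlike Firsov's proofs, ours are not machine-checked, and we make no claim of practical efficiency.

### Approach and credit

The main step is to give list elements permanent tags, online and from a linear range, so that only $2^{O(m)}$ tag sequences of length $m$ can ever arise (Section 3). A list of logarithmic length then fits in a few words. We manage many such short lists together (Section 4) and arrange them in an unbalanced multiway search tree (Section 5). A conventional order-maintenance structure is needed only for the tree's nodes. Finally, we rebuild in time proportional to the number of words, which is fast enough that the intervening updates can be logged explicitly (Section 6).

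Naming a tree node by hashing its parent's name comes from Bonsai tries [5, 14], which assume random hash functions and support local navigation. Our worst-case version is in the spirit of embedding trees in expanders [9]. We also use opening and closing markers for tree nodes [6], tabulation of small structures [10], and global rebuilding [13]. Theorem 3(1) extends the familiar argument that immutable labels without shared memory need linear length (compare [4]).

## 2. Tools

The only substantial result we import is the following.

**Fact (Dietz and Sleator [7]).** A list of $m$ elements can be maintained deterministically in $O(m)$ words of $O(\log m)$ bits, with insertion and comparison in $O(1)$ worst-case time. Elements are identified by stable pointers.

We call this a *DS list*. We never delete from one. We also use two standard devices.

**Address spaces.** A constant number of separate memories can be interleaved word by word. Each can be made to appear zero-initialized, and can be reset in constant time, by lazy initialization [1, Exercise 2.12]. Both simulations cost constant factors in time and space. Inside each address space we pack fields bitwise. Thus we may work with virtual words of any length $O(w)$.

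**Growing arrays.** Many arrays can share an address space while supporting creation, access and appending in $O(1)$ worst-case time. When an array becomes half full, reserve a block of twice its capacity by advancing a pointer. From then on, perform writes in both blocks and copy two old words per append. Switch to the new block when the old one fills. Nothing is freed, but the capacities are geometric. The total number of words is therefore linear in the number of arrays plus their total length.

## 3. Tags with short descriptions

Write $\widehat m$ for the least power of two that is at least $m$.

**Lemma 4.** There is a deterministic rule that starts with the sequence $(0)$ and, for each insertion after an existing entry, chooses a new integer *tag* distinct from all earlier ones. Its state determines the current tag sequence, and it has the following properties.

1. At length $m$, all tags are below $32\widehat m$.
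2. The reachable states can be numbered so that each state of length $m$ has a number below $2^{73\widehat m}$.
3. The states of length at most $m$, their numbers and the transitions between them can be listed in time $2^{O(m)}$.

*Proof.* Let $M\ge2$ be a power of two. We first choose a function
$$h_M:[32M]\times\{1,\dots,2M\}\to[32M].$$
Consider pairs $(Z,p)$, where $Z\subseteq[32M]$ has size $M$ and $p:Z\to\mathbb Z_{\ge0}$ has sum $2M$. Call a pair *bad* if $h_M(x,i)\in Z$ for all $x\in Z$ and $1\le i\le p(x)$.

The number of pairs is
$$\binom{32M}{M}\binom{3M-1}{M-1}\le(256e)^M.$$
For uniformly random $h_M$, a given pair is bad with probability $32^{-2M}$. The expected number of bad pairs is thus at most $(e/4)^M<1$.

Fix the $64M^2$ values of $h_M$ one at a time, each time minimizing the conditional expectation. Each conditional expectation is a sum of $2^{O(M)}$ terms, each zero or a power of $1/32$. So in deterministic time $2^{O(M)}$ we obtain a function with no bad pair.

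*The rule.* Phase $M$ consists of the insertions that take the length from $M/2$ to $M$. It starts with counters $p(x)=0$ for all $x\in[32M]$. To insert after tag $x$, repeatedly increment $p(x)$ and *probe* the value $h_M(x,p(x))$. The first probed value not already in the sequence is the new tag. The state consists of the sequence and the counters.

A phase makes fewer than $2M$ probes. Otherwise, consider the moment just after its $2M$-th probe, inserting the probed value if it is new. Every value probed so far is then in the sequence, the sequence has at most $M$ entries, and $p$ is supported on them. Padding the set of tags to size $M$ gives a bad pair, a contradiction. Hence the rule is well defined, and (1) holds.

*Counting states.* Within a phase, regard each new tag as a child of the tag after which it was inserted. The tags present at the start of the phase are the roots. The current sequence is the preorder traversal of this forest, with later children visited first.

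The successful probes $(x,i)$ determine the children of each tag and their order of insertion. A state in phase $M$ is therefore determined by:

- the sequence at the start of the phase;
- the vector $p$, for which there are at most $\binom{34M}{2M}\le2^{34M}$ choices;
- the subset of probes that succeeded, for which there are at most $2^{2M}$ choices.

By induction, phase $M$ has at most $2^{72(M/2)}\cdot2^{36M}=2^{72M}$ states. Summing over phases gives at most $2^{73\widehat m}$ states of length at most $m$. Enumerating and numbering them breadth-first, in order of length, proves (2) and (3). ∎

## 4. Families of short lists

Let $L$ be an integer above a sufficiently large constant. In Sections 4–6, a *word* is a virtual word of $\Theta(L)$ bits. Let $B=r^2$ be the largest power of four not exceeding $\delta L$, where $\delta>0$ is an absolute constant chosen below. Thus $B=\Theta(L)$, and we may assume $r\ge4$.

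A *family* consists of $B$ lists, called *runs*, numbered $0,\dots,B-1$. Runs start empty, and a run is *full* when it has $B-1$ elements. Every element has a live bit. The operations are:

- Create a family.
- Insert a live element after position $j$ of a non-full run, where $j=0$ means the front, and return a permanent handle.
- *Locate* a handle: return its family, its run and its current position $j\ge1$.
- Read a run's length and its string of live bits, or clear one live bit of a non-full run.
- Given $0\le g\le B$, count the live elements in the non-full runs numbered below $g$.
- Store or read one word associated with a full run.

**Lemma 5.** After tables have been built in $O(2^{L/4})$ time and bits, these operations take $O(1)$ worst-case time. For $F$ families with $f$ elements in total, where $FB+f=O(2^L)$, the further space is $O(FB+f)$ bits. The handles are distinct nonnegative integers of magnitude $O(FB+f)$.

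*Proof.* A tiny run cannot afford even one pointer, so tiny runs share their representation.

**Units.** A *unit* is an instance of Lemma 4. Every unit starts in the same state of length $r$, obtained by appending $r-1$ times. Write its tags, in order, as $\sigma_0,\dots,\sigma_{r-1}$.

The first $r-1$ elements inserted into a run are its *seeds*. The run is *short* until it has all its seeds, and *long* afterwards. There are two kinds of unit.

- A family has $r$ *bundles*. In bundle $i$, the tag $\sigma_a$ is a header for run $ir+a$. It is followed by that run's seeds, in order. Insertions into a short run are performed in its bundle.
- A run gets its *own unit* when it becomes long. Here $\sigma_0$ is a header, and $\sigma_1,\dots,\sigma_{r-1}$ represent the seeds in order. All later insertions into the run are performed in this unit.

Every unit has length between $r$ and $B$. In a family with $f'$ elements, the unit lengths sum to at most $B+3f'\le4B^2$.

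**Handles.** When a unit begins phase $M$, it reserves a fresh range of $32M$ consecutive handles. An element inserted in that phase receives the start of the range plus its tag. In particular, a seed keeps the handle issued by its bundle. Handles are distinct because ranges are disjoint and tags within a unit are distinct.

A unit of length $m$ has reserved at most $64\widehat m\le128m$ handles. Since $2r\le M\le B$, every range has length at most $32B$ and divisible by $64r$.

Divide the nonnegative integers into *pages* of $64B$ handles, and give pages to families in increasing order on demand. A family cuts ranges consecutively from its current page. It takes a new page when a range does not fit, so every abandoned page is more than half reserved. A family with $f'$ elements therefore has $O(1+f'/B)=O(B)$ pages.

The family lists its pages in a growing array. Within the family, a range is specified by an index into this array and an offset. This takes $O(\log r)$ bits.

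Each page consists of $r$ *slices* of $64r$ handles, and each slice meets at most one range. A global array holds a descriptor for every allocated page. The descriptor contains a pointer to the family and an $O(\log r)$-bit entry for every slice. Whenever a handle is issued, we write two things in its slice's entry: the identity of the unit (a kind bit and a bundle or run number), and the offset of the range within the page. A descriptor has $O(L+r\log r)=O(B)$ bits. It recovers the family, unit and tag of a handle in constant time.

**Records.** The *weight* of a run is its number of live elements if it is not full, and zero otherwise. The record of a unit of length $m$ contains:

- $m$ and the state number from Lemma 4;
- the specification of its current range;
- the live bits of its short runs, if it is a bundle, or of its run, if it is an own unit;
- for a bundle, the weight of each of its long runs and the address of that run's own record;
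- for a full run's unit, an index into a growing array of the family, which holds the associated word.

Records are stored in another growing array of the family. A unit of length $m$ gets a block of $c\widehat m$ bits, for an absolute constant $c$. It gets a new block whenever $\widehat m$ doubles. Including abandoned blocks, this array has $O(B+f')$ bits.

We check that records fit. Addresses, measured in multiples of $c$ bits, are $O(B^2)$. Addresses, weights and indices therefore take $O(\log r)$ bits each. A bundle of length $m$ has at most $m/r$ long runs. So a record needs
$$O\bigl(\widehat m+(1+m/r)\log r\bigr)=O(\widehat m)$$
bits, and a suitable $c$ exists.

Finally, the family has a *directory* of $O(r\log r)$ bits. It holds the address of every bundle, the total weight of every bundle's runs, and the allocation counters.

**Operations.** Creating a family copies a fixed image of its directory and its $r$ bundles. This image has $O(B)$ bits.

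To locate a handle, recover its family, unit and tag. A bundle's record is found through the directory, and an own unit's record through its bundle. In an own unit, the position of the tag after the header is the answer. In a bundle, the nearest preceding header identifies the run, and the distance $k$ from that header identifies the seed. If the run is short, the position is $k$. Otherwise it is the position of $\sigma_k$ after the header of the run's own unit.

An insertion makes one transition of Lemma 4 and inserts one live bit. It may reserve a range, move a record, or create an own unit in the fixed initial state with a copy of the seeds' live bits. It then updates the addresses and weights in one bundle and in the directory. Reading or clearing live bits touches the same records. Counting adds the totals of the preceding bundles to the weights of the preceding runs within one bundle.

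Thus every operation consists of $O(1)$ word operations and $O(1)$ evaluations of fixed functions. These functions take a directory, at most two records, and $O(1)$ arguments of $O(\log r)$ bits. Their inputs and outputs have $O(B)$ bits, with constants independent of $\delta$, because no full-width pointer is among them. By Lemma 4, they can all be tabulated in time and space $2^{O(B)}$. We also tabulate predecessor, successor and prefix counts on $B$-bit masks. Choose $\delta$ so that the total is $O(2^{L/4})$.

A family with $f'$ elements accounts for $O(B+f')$ bits and $O(B+f')$ handle values. Summing over families completes the proof. ∎

## 5. A list of bounded size

The *size* of a list is its initial length plus the number of insertions so far. Deleted elements still count.

**Lemma 6.** Given the tables for $L$, one can create in time $O(1+m/L)$ a list of $m\ge1$ live elements with handles $0,\dots,m-1$ in order. While its size $n$ is at most $2^{L+1}$, the following hold.

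1. Insertions, deletions and comparisons take $O(1)$ worst-case time.
2. It uses $O(n+L)$ bits apart from the tables, and its permanent handles have magnitude $O(n+L)$.
3. From a frozen copy of its memory, one can build a *rank index* of $O(n+L)$ bits in time $O(1+n/L)$. Given a handle, this index returns in $O(1)$ time the number of live elements preceding it in the copy.

We call this structure an *$L$-list*.

*Proof.* We keep an ordered forest that is never rebalanced. A node $P$ has $B-1$ list elements as its *keys*, numbered $1,\dots,B-1$. It has $B$ *gaps*, numbered $0,\dots,B-1$. Gap $0$ precedes the first key, and gap $g\ge1$ follows key $g$.

The node also owns a family, whose run $g$ receives the insertions into gap $g$. When that run becomes full, the gap *closes*. The run's elements then become the keys of a new node, $\operatorname{child}(P,g)$. They remain represented in $P$'s family and keep their handles.

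Each node has an opening marker $\langle_P$ and a closing marker $\rangle_P$. Define
$$E(P)=\langle_P,\ X_0,\ \text{key}_1,\ X_1,\ \dots,\ \text{key}_{B-1},\ X_{B-1},\ \rangle_P,$$
where $X_g$ is run $g$ if the gap is open, and $E(\operatorname{child}(P,g))$ otherwise. We maintain the following invariant.

> Concatenate $E(R)$ over the roots $R$ in order. The elements, including deleted ones, appear in list order. The markers appear in the order maintained by one DS list.

A node stores its two marker pointers, a mask of its closed gaps, and a mask of its live keys. A node and its family point to each other. The child pointer of a closed gap is the word associated with its full run.

The edges through gap $0$ partition the forest into downward paths. Every node points to the top of its path, and the top points to the bottom.

Initially we create $\lceil m/(B-1)\rceil$ roots with empty families. Their keys are the initial elements in order, padded at the end with dead dummies. This takes constant time per root. We add $m$ to all handles issued by Lemma 5.

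**Coordinates.** Key $g$ of $P$ has coordinates $(P,g,0)$. The $j$-th element in an open gap $g$ of $P$ has coordinates $(P,g,j)$.

The coordinates of an initial handle are found by division. For any other handle, Lemma 5 returns a node $P$, a run $g$ and a position $j$. The coordinates are $(P,g,j)$ if the gap is open, and $(\operatorname{child}(P,g),j,0)$ otherwise. An element becomes a key only once, so no further redirection occurs.

**Comparison.** Let $g'$ be the largest closed gap of $P$ with $g'<g$. Define $\mu(P,g)$ to be the closing marker of $\operatorname{child}(P,g')$, or $\langle_P$ if there is no such gap. It is computable in constant time from the mask and the family.

By the definition of $E$, this is the last marker preceding the element $(P,g,j)$. If two elements have different preceding markers, we compare the markers in the DS list. If the markers agree, the elements' coordinates have the same node, and we compare their pairs $(g,j)$ lexicographically.

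**Deletion.** Clear the live bit in the node's key mask if $j=0$, and in its family otherwise.

**Insertion after $(P,g,j)$.** If gap $g$ is open, insert after position $j$ of its run. Otherwise $j=0$ and $g\ge1$, so $\operatorname{child}(P,g)$ is the top of a path. Insert at the front of run $0$ of that path's bottom node. This gap is open, and only opening markers separate it from the given element. The new element is therefore in the correct place.

Suppose the insertion fills run $g^*$ of node $P^*$. Create a node $Q$ with an empty family, and copy the run's live bits to its key mask. Insert $\langle_Q$ and $\rangle_Q$, in that order, immediately after $\mu(P^*,g^*)$ in the DS list. Record the child pointer and close the gap. If $g^*=0$, make $Q$ the new bottom of $P^*$'s path. Otherwise $Q$ starts its own path. All this takes constant time and preserves the invariant, proving (1).

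**Space.** There are at most $1+n/(B-1)$ nodes, because their key sets are disjoint. Nodes and markers take $O(L)$ bits each. Lemma 5 now gives (2).

**Rank index.** Let $\lambda(P,g,j)$ count the live elements with coordinates $(P,g',j')$ such that $(g',j')<(g,j)$ lexicographically. We allow $(g,j)=(B,0)$. The key mask and the counting and live-bit operations of Lemma 5 give $\lambda$ in constant time.

The elements between two consecutive markers have coordinates in one node $P$. If the first marker is $\langle_P$, put $a=0$. If it closes the child in gap $g'$, put $a=g'+1$. Let $b$ be the first closed gap with $b\ge a$, or $B-1$ if there is none. The number of live elements between the two markers is
$$\lambda(P,b+1,0)-\lambda(P,a,0).$$
There are no elements between consecutive roots.

A depth-first traversal, at constant cost per marker, therefore computes the number $\operatorname{pre}(\mu)$ of live elements preceding each marker $\mu$. The rank of $(P,g,j)$ is
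$$\operatorname{pre}(\mu(P,g))+\lambda(P,g,j)-\lambda(P,a,0),$$
where $a$ is defined as above from $\mu(P,g)$. The index consists of the frozen copy and one word per marker. This proves (3). ∎

## 6. Migration

We next replace an $L$-list by a fresh one while operations continue. An *update* is an insertion or a deletion.

**Lemma 7.** Let $D$ be an $L$-list of size at most $2^L$, and let $L'\in\{L,2L\}$. Within the next $K=O(2^L/L)$ updates, we can replace $D$ by an $L'$-list $D'$. This uses $O(1)$ worst-case time per operation and $O(2^L)$ bits, including the tables for $L'$. Moreover:

1. Elements inserted during the migration are identified by distinct *tickets* in $[K]$. All operations remain available on old handles and tickets.
2. The elements of $D'$ are those that were live at the start and those inserted since.
3. Afterwards, a read-only *translator* of $O(2^L)$ bits maps the old handle or ticket of any live element to its handle in $D'$ in $O(1)$ time.

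*Proof.* During the migration we perform all operations on $D$ and append every update to a log. A log entry records the operation and its argument, which is an old handle or a ticket. For an insertion, it also records the handle returned by $D$. The index of that entry is the new element's ticket, so tickets can be converted to handles of $D$ in constant time.

In the first stage we run the following background computation, at a constant number of steps per update.

- Copy the memory of $D$ as it was at the start. To keep the copy consistent, flag copied words, and copy an unflagged word before any foreground operation overwrites it.
- Build the rank index $\rho$ of the copy.
- Build the tables for $L'$.
- Create $D'$ with one initial element for each live element of the copy.

The memory of $D$ has $O(2^L/L)$ words, and the tables cost $O(2^{L/2})$ time. By Lemma 6, this stage lasts $K_1=O(2^L/L)$ updates. An element that was live at the start with handle $h$ has handle $\rho(h)$ in $D'$.

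In the second stage we replay the log on $D'$, up to two entries per update. When an insertion is replayed, we store its handle in $D'$ in its log entry. An argument that is an old handle is translated by $\rho$. This is valid because its element was live when the operation was issued, and hence also at the start. An argument that is a ticket refers to an earlier log entry, which has already been replayed.

Each update reduces the backlog by one until it is empty. So replay catches up within $K=2K_1+1$ updates from the start. At that point $D$ and $D'$ represent the same live list, and we switch to $D'$. The translator consists of $\rho$ and the log.

The log takes $O(KL)=O(2^L)$ bits. For sufficiently large $L$ we have $K\le2^L/8$, so both lists stay within the size limit of Lemma 6. ∎

## 7. Proofs of the upper bounds

### Proof of Theorem 1

We ignore deletions, since retaining a deleted element does not affect any valid operation. The size is then $n=t+1$.

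Let $L_0$ be a sufficiently large constant. Put $L_i=2^iL_0$ and $T_i=2^{L_i}$, so that $T_{i+1}=T_i^2$. Initialization builds the tables for $L_0$ and an $L_0$-list $D_0$ containing the sentinel. This takes constant time. When $n$ reaches $T_i$, we migrate from $D_i$ to an $L_{i+1}$-list $D_{i+1}$. The migration ends before $n$ reaches $2T_i\le T_{i+1}/2$.

**Public handles.** Choose a constant $C$ such that all handles of $D_i$ issued before its migration are below $CT_i$. Set
$$H_0=0,\qquad H_{i+1}=H_i+(C+1)T_i.$$
An insertion into $D_i$ outside a migration, with internal handle $h$, returns $H_i+h$ to the user. An insertion with ticket $k$ during the migration out of $D_i$ returns $H_i+CT_i+k$.

These public handles are distinct and never change. Since $H_{i+1}=O(T_i)$, they all have magnitude $O(n)$. A bit vector of $O(n)$ bits records which ones have been issued.

**Resolving a handle.** We must avoid passing through a long chain of translators. We ensure that, when the migration out of $D_i$ starts, an explicit table $Y_i$ maps every issued public handle below $H_i$ to its handle in $D_i$. The table $Y_0$ is empty.

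During that migration, a subtraction or a lookup in $Y_i$ converts any public handle to a handle of $D_i$ or a ticket. After the migration, one further application of the translator gives a handle of $D_{i+1}$. Public handles of value at least $H_{i+1}$ need only a subtraction. So every public handle is resolved in constant time.

While $n$ grows from $T_{i+1}/2$ to $T_{i+1}$, we fill $Y_{i+1}$ by this procedure, one entry per insertion. We leave entries of unissued handles blank. There is enough time because $H_{i+1}=O(T_i)\le T_{i+1}/2$. Once $Y_{i+1}$ is complete, we use it in place of $Y_i$ and the translator. We then reset and reuse the address spaces of the previous generation.

**Space.** The current list uses $O(n)$ bits. The migration out of $D_i$, its translator and the new lookup tables use $O(T_i)$ bits, and exist only when $n\ge T_i$. The table $Y_i$ uses $O(\sqrt{T_i}\log T_i)$ bits, and exists only when $n\ge T_i/2$. Only a constant number of address spaces are ever needed. Allowing for rounding to machine words, the space is $O(n+w)$ bits.

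Every parameter $L_i$ in use is at most $\max(L_0,2\log n)$. A virtual word therefore occupies $O(1)$ machine words, and all operations take constant time. ∎

### Proof of Theorem 2

We may assume that $N$ exceeds a sufficiently large constant. Let $L=\lceil\log N\rceil+2$, so that $4N\le2^L<8N$. We use a succession of $L$-lists, in each of which the sentinel has handle $0$.

A bit vector records which names are live. For each live name $x$, an array entry $A[x]$ holds a handle or a ticket. Two additional bits say whether it is a ticket, a handle of an even-numbered list, or a handle of an odd-numbered list. All values are $O(N)$, so an entry takes $\log N+O(1)$ bits.

We store $A$, packed, at the start of physical memory, outside the interleaved address spaces. It needs no initialization, because an entry is written before it is used. Thus the constant-factor overheads of Section 2 do not apply to $A$.

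The structure repeats a cycle. At the start of each cycle there is one list, its size is at most $2^L$, and every live name has a handle of that list.

1. **Migrate** by Lemma 7 with $L'=L$. Operations obtain their arguments from $A$. An insertion stores its ticket in $A$.
2. **Sweep** during the next $N$ updates. Operations now use the new list, applying the translator to old handles and tickets. An insertion stores its new handle in $A$. In addition, update number $x\in[N]$ of the sweep examines name $x$. If that name is live and its entry is an old handle or a ticket, the entry is replaced by its translation.

No old handle or ticket is written during the sweep. At its end, every live name therefore has a handle of the new list. We discard the old list and the translator by resetting their address spaces. The new list has size at most
$$(N+1)+K+N\le2^L,$$
so the next cycle can start.

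For constant-time initialization, the first migration starts from a DS list containing only the sentinel. It needs no snapshot, since the sentinel's rank is $0$. Deletions are logged but ignored in the DS list. That list receives at most $K=O(N/\log N)$ insertions, so it takes $O(N)$ bits. The migration builds the lookup tables before any $L$-list is used.

Every operation takes $O(1)$ worst-case time. Everything except $A$ occupies $O(N)$ bits, regardless of the number of cycles. The total is $N\log N+O(N)=\log N!+O(N)$ bits.

To provide handles in $[N]$, let the structure choose the names itself. It keeps a counter for names never used and threads a free list through the entries of deleted names. The sweep does not touch those entries. ∎

## 8. Proof of the lower bounds

We prove Theorem 3. Fix the initial contents of memory.

**Part 1.** For $b\in\{0,1\}^{t-1}$, first insert an element $x_1$. For $i=1,\dots,t-1$, insert $x_{i+1}$ immediately after $x_i$ if $b_i=1$. Otherwise insert it immediately before $x_i$, that is, after the current predecessor of $x_i$.

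The elements $x_{i+1},\dots,x_t$ form a contiguous block of the final list. Hence $x_i$ precedes $x_t$ exactly when $b_i=1$.

Suppose two distinct strings give the same final state and the same handle for $x_t$. Let $i$ be the first position where they differ. The two executions agree through the insertion of $x_i$, so they also give the same handle to $x_i$. Comparing $x_i$ with $x_t$ then returns the same answer in both, although the correct answers differ. Therefore $2^SU\ge2^{t-1}$.

**Part 2.** Perform $N$ rounds. At the start of round $i$ there are $i-1$ live elements, not counting the sentinel. Append $\min(k,N-i+1)$ elements, choose one of them to keep, and delete the others. This history has at most $kN$ insertions and never more than $N$ live elements. The number of possible sequences of choices is
$$\prod_{j=1}^N\min(k,j)=k!\,k^{N-k}\ge(k/e)^N.$$

Different sequences of choices give different final sequences of handles. Indeed, in the first round where the choices differ, both executions issue the same distinct handles, but keep different ones at the same final position.

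The final state and the *set* of live handles together determine the sequence of handles, by pairwise comparisons. Consequently
$$2^S\binom UN\ge(k/e)^N.$$
Using $\binom UN\le(eU/N)^N$ gives $S\ge N\log k-N\log(e^2U/N)$. ∎

These bounds leave open whether the additive $O(N)$ in Theorem 2 can be reduced to $o(N)$ while keeping constant time.
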